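\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Rcal{\mathcal R}
\newcommand\Ncal{\mathcal N}
\newcommand\Sgot{\mathfrak S}
\newcommand\wt{\widetilde}
\newcommand\re{\operatorname{Re}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\begin{center}
{\LARGE\bf Arakelian approximation by conformal minimal immersions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
We show that Arakelian's theorem is false for conformal minimal immersions into $\R^n$, $n\ge3$, and we determine what survives of it. A closed proper subset of $\C$ on which uniform approximation is always possible must be a Carleman set. This excludes all half-planes, strips and sectors. The same holds for null curves and other directed holomorphic curves.

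For an individual conformal minimal immersion of a convex domain into $\R^3$ we obtain a necessary and sufficient condition. It can be approximated uniformly on all inner parallel domains if and only if either it already extends to $\C$, or its Weierstrass data have bounded type on these domains.
\end{quote}

\section{Introduction}

Arakelian's theorem \cite{Ar} carries the theorems of Runge and Mergelyan over to unbounded sets. It says that if $E\subset\C$ is closed, and $\mathbb{CP}^1\setminus E$ is connected and locally connected at $\infty$, then every continuous function on $E$ that is holomorphic in the interior is a uniform limit on $E$ of entire functions. Half-planes, strips and sectors are the basic examples.

The other classical approximation theorems have counterparts for minimal surfaces. Those of Runge and Mergelyan were established in \cite{AL,AF}, and that of Carleman by Castro-Infantes and Chenoweth \cite{CC}. The case of Arakelian's theorem has remained open; see \cite[\S3.8]{AFL} for approximation on noncompact sets. We settle it in the negative.

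A closed subset $E$ of an open Riemann surface $\Rcal$ is said to have \emph{long islands} if there is a compact set $L\subset\Rcal$ such that the union of the components of $\mathring E$ meeting $L$ is not relatively compact. This happens, for instance, if one component of $\mathring E$ is not relatively compact.

\begin{theorem}[Sets of uniform approximation]\label{th:sets}
Let $E\ne\Rcal$ be a closed subset of an open Riemann surface $\Rcal$ and let $n\ge3$. Assume that every conformal minimal immersion from a neighbourhood of $E$ to $\R^n$ is a uniform limit on $E$ of conformal minimal immersions $\Rcal\to\R^n$. Then $E$ is an Arakelian set without long islands.
\end{theorem}

In the plane, Arakelian sets without long islands are exactly the sets of Carleman approximation by entire functions \cite{Ne}. For piecewise smooth sets the converse of Theorem \ref{th:sets} holds, so that uniform and Carleman approximation by minimal surfaces are equivalent on them (Corollary \ref{co:regular}). There are also explicit counterexamples. The conformal minimal immersion
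\begin{equation}\label{eq:example}
X(z)=\re\int_0^z(\cos\zeta,\sin\zeta,i)\,\frac{d\zeta}{\zeta+1},\qquad \re z\ge0,
\end{equation}
is at infinite uniform distance from every conformal minimal immersion $\C\to\R^3$.

This leads to the question of which surfaces can be approximated. For a convex domain $\Omega\subsetneq\C$ we consider the nonempty inner parallel domains
\[
\Omega_c=\{z\in\Omega:\dist(z,b\Omega)>c\},\qquad c>0.
\]
We write $X'=2\,\partial X/\partial z$, and say that $X'$ has \emph{bounded type} on a domain if its components are quotients of bounded holomorphic functions there.

\begin{theorem}[Arakelian theorem for conformal minimal immersions]\label{th:main}
Let $\Omega\subsetneq\C$ be a convex domain and let $X\colon\Omega\to\R^3$ be a conformal minimal immersion. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item On every $\Omega_c$, $X$ is a uniform limit of conformal minimal immersions $\C\to\R^3$.
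\item Either $X$ extends to a conformal minimal immersion $\C\to\R^3$, or $X'$ has bounded type on every $\Omega_c$.
\end{enumerate}
The implication {\rm(ii)}$\Rightarrow${\rm(i)} holds in $\R^n$ for all $n\ge3$.
\end{theorem}

In particular, on a sector of opening $\pi/\rho\le\pi$ surfaces of order less than $\rho$ can be approximated, and this bound is sharp (Corollary \ref{co:sector}).

The reason behind Theorem \ref{th:sets} is that a typical minimal surface has no neighbours at bounded distance.

\begin{theorem}[Rigidity]\label{th:rigid}
Let $E$ be a closed set with long islands in an open Riemann surface $\Rcal$, let $\omega$ be a positive continuous function on $E$, and let $n\ge3$. Call a conformal minimal immersion $X\colon\Rcal\to\R^n$ rigid if every conformal harmonic map $\wt X\colon\Rcal\to\R^n$ with
\[
\sup_E\|\wt X-X\|/\omega<\infty
\]
is a translate of $X$. In the space of conformal minimal immersions $\Rcal\to\R^n$ with the compact-open topology, the rigid ones contain a dense $G_\delta$ set, and the complete rigid ones are dense.
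\end{theorem}

Thus no error function, however large, restores Arakelian's theorem.

The main idea comes from \cite{CC}. Carleman approximation allows one to prescribe unrelated and arbitrarily large pieces of a minimal surface on a divergent sequence of discs. Data on discs serve in \cite[\S4 and \S7]{CC} to obtain completeness and universality. We use the same freedom to obtain rigidity, by prescribing huge flat pieces. Near each of them, conformality forces one component of the derivative of a bounded perturbation to be extremely small. The smallness then travels back along the islands, as in Gauthier's proof that long islands obstruct Carleman approximation of functions \cite{Gau}.

For Theorem \ref{th:main} we read the conformality condition as an equation over the field of functions of bounded type. The approximants are built by factoring $X_1'^2+X_2'^2$ with prescribed zeros, a device going back to \cite{AL,AFeL}, together with the classical weighted form of Arakelian's theorem \cite[Ch.~IV]{Gai}.

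Let us compare with earlier work. Recent extensions of the Runge--Mergelyan theory, such as \cite{AL26,Sa}, concern compact sets. Arakelian's theorem for functions can fail on surfaces of infinite genus, see \cite{Sc}, but our obstruction is nonlinear and is already present in the plane. Forstneri\v c \cite{Fo} proved Arakelian's theorem for maps from plane domains to compact complex homogeneous manifolds. His result applies to the Gauss map, and one might hope to recover the surface from it by integration. Example \eqref{eq:example} shows that this cannot be done, even when the Gauss map is entire.

We do not prove the converse of Theorem \ref{th:sets} for irregular sets, and we have no necessary and sufficient condition as in Theorem \ref{th:main} for $n\ge4$.

\section{Preliminaries}

Riemann surfaces are assumed connected. For $a,b\in\C^n$ we put $a\cdot b=\sum a_kb_k$, and call $a$ \emph{null} if $a\cdot a=0$.

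On an open Riemann surface $\Rcal$ we fix a holomorphic immersion $z\colon\Rcal\to\C$, see \cite{GN}; on plane domains $z$ is the identity. All derivatives are taken with respect to $z$. If $X$ is a harmonic map to $\R^n$, then $X'=2\partial X/dz$ is holomorphic and $dX=\re(X'dz)$. We call $X$ \emph{conformal harmonic} if $X'\cdot X'=0$. It is a conformal minimal immersion if in addition $X'$ has no zeros. If $X$ and $\wt X$ are conformal harmonic, then $y=\wt X'-X'$ satisfies
\begin{equation}\label{eq:basic}
2X'\cdot y+y\cdot y=0.
\end{equation}

\subsection{Carleman approximation}
A \emph{hole} of a closed set $E\subset\Rcal$ is a relatively compact component of $\Rcal\setminus E$. The set $E$ is \emph{Arakelian} if it has no holes and, for every compact $L$, the union of the holes of $E\cup L$ is relatively compact. In the language of \cite{CC}, $E$ is holomorphically convex and has bounded exhaustion hulls.

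We call a closed set $S=K\cup M$ \emph{piecewise smooth} if
\begin{itemize}
\item $K$ is a locally finite union of pairwise disjoint, smoothly bounded, closed domains;
\item $M$ is a locally finite union of pairwise disjoint smooth Jordan arcs or curves, which meet $K$ only at their endpoints, transversely to $bK$.
\end{itemize}
It is \emph{Carleman admissible} if moreover it is Arakelian and all components of $K$ are compact.

\begin{theorem}[{\cite[Theorem 6.1]{CC}}]\label{th:CC}
Let $S=K\cup M\subset\Rcal$ be Carleman admissible. Let $X\colon S\to\R^n$, $n\ge3$, be a continuous map whose restriction to $K$ is a conformal minimal immersion, and assume that the flux of $X|_K$ is induced by a homomorphism $H_1(\Rcal;\Z)\to\R^n$. For every positive continuous function $\epsilon$ on $S$ there is a complete conformal minimal immersion $\wt X\colon\Rcal\to\R^n$ with $\|\wt X-X\|<\epsilon$ on $S$.
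\end{theorem}

\begin{remark}\label{re:adm}
A locally finite union $S$ of pairwise disjoint, smoothly bounded, compact domains is Carleman admissible as soon as it has no holes. Indeed, given a compact set $L$, choose a smoothly bounded compact set $L_1\supset L$ such that each component of $S$ lies in $\mathring L_1$ or misses $L_1$. Every hole of $S\cup L_1$ is adjacent to a boundary curve of $L_1$, so there are finitely many of them. Together with $L_1$ they cover all holes of $S\cup L$.
\end{remark}

\subsection{Functions of bounded type}
For a domain $U\subset\C$, let $\Ncal(U)$ be the field of quotients of bounded holomorphic functions on $U$. Suppose that $U\ne\C$ is simply connected, with Green function $G$. We use the following classical facts \cite[Ch.~VI--VII]{Nev}.
\begin{enumerate}[\rm(N1)]
\item The zeros of a function $0\not\equiv f\in\Ncal(U)$ satisfy the Blaschke condition.
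\item A holomorphic function in $\Ncal(U)$ is a quotient of bounded holomorphic functions with a zero-free denominator.
\item A meromorphic function $f$ belongs to $\Ncal(U)$ if its Ahlfors--Shimizu characteristic is bounded, that is, if for some $a\in U$
\[
\int_U G(\cdot,a)\,\frac{|f'|^2}{(1+|f|^2)^2}\,dA<\infty.
\]
\end{enumerate}

\section{Rigidity of conformal minimal immersions}

This section contains the proof of Theorem \ref{th:rigid}. The following lemma provides the pieces to which we shall apply Theorem \ref{th:CC}.

\begin{lemma}\label{le:flat}
Let $V\subset\Rcal$ be a connected open set, $O\subset V$ a nonempty open set, $C\subset V$ a nonempty compact set, $\omega$ a positive continuous function on $V$, and $\eta>0$. There are a union $D\subset O$ of $n$ pairwise disjoint, smoothly bounded, closed discs and a conformal minimal immersion $P\colon D\to\R^n$ with the following property. If $X,\wt X\colon V\to\R^n$ are conformal harmonic and
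\[
\|X-P\|\le1\ \text{ on }D,\qquad \|\wt X-X\|\le\omega\ \text{ on }V,
\]
then $\|\wt X'-X'\|<\eta$ on $C$.
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_n$ of $\C^n$ consisting of null vectors, and disjoint closed discs $\Delta_1,\dots,\Delta_n\subset O$ with union $D$. For $t\in\N$ let $P_t=t\re(z\xi_k)$ on $\Delta_k$. This is a conformal minimal immersion with $P_t'=t\xi_k$ on $\Delta_k$. We claim that some $P_t$ has the required property.

If not, there is a pair $X_t,\wt X_t$ violating it for every $t$. The harmonic maps $\wt X_t-X_t$ are locally uniformly bounded on $V$. Hence a subsequence of $y_t=\wt X_t'-X_t'$ converges locally uniformly to a holomorphic map $y\colon V\to\C^n$, and $\max_C\|y\|\ge\eta$.

Since $\|X_t-P_t\|\le1$ on $\Delta_k$, we have $X_t'/t\to\xi_k$ on $\mathring\Delta_k$. By \eqref{eq:basic},
\[
2(X_t'/t)\cdot y_t=-(y_t\cdot y_t)/t\longrightarrow0 .
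\]
So $\xi_k\cdot y=0$ on $\mathring\Delta_k$, and then on all of $V$ by the identity theorem. This holds for every $k$, so $y=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Since $E$ has long islands, there are components $V_j$ of $\mathring E$, not necessarily distinct, and points $p_j,q_j\in V_j$ such that $\{p_j\}$ is a divergent sequence of distinct points and $q_j\to q\in\Rcal$. Choose a locally finite family of pairwise disjoint open sets $O_j$ with $p_j\in O_j\subset V_j$.

Apply Lemma \ref{le:flat} to $V_j$, $O_j$, the function $j\omega$, a closed disc $C\subset V_j$ centred at $q_j$, and a small $\eta$. By the Cauchy estimates we obtain a union of discs $D_j\subset O_j$ and an immersion $P_j$ on $D_j$ such that the inequalities
\begin{equation}\label{eq:close}
\|X-P_j\|<1\quad\text{on }D_j
\end{equation}
and $\|\wt X-X\|\le j\omega$ on $V_j$ imply, for $y=\wt X'-X'$, that
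\begin{equation}\label{eq:jets}
\|y^{(m)}(q_j)\|<1/j,\qquad m=0,\dots,j.
\end{equation}

Let $\mathcal G$ be the set of conformal minimal immersions $X\colon\Rcal\to\R^n$ which satisfy \eqref{eq:close} for infinitely many $j$. This is a $G_\delta$ set. Let $X\in\mathcal G$, and let $\wt X\colon\Rcal\to\R^n$ be conformal harmonic with $\sup_E\|\wt X-X\|/\omega<\infty$. Then \eqref{eq:jets} holds for infinitely many $j$. Hence the holomorphic map $y$ vanishes to infinite order at $q$, so $y=0$ and $\wt X-X$ is constant. Thus every element of $\mathcal G$ is rigid.

It remains to see that the complete elements of $\mathcal G$ are dense. Take a conformal minimal immersion $X_0\colon\Rcal\to\R^n$ and a smoothly bounded compact domain $L$ without holes. Choose $j_0$ such that $D_j\cap L=\varnothing$ for $j\ge j_0$. The set $S=L\cup\bigcup_{j\ge j_0}D_j$ has no holes, so it is Carleman admissible by Remark \ref{re:adm}. Apply Theorem \ref{th:CC}, with the flux of $X_0$, to the map which equals $X_0$ on $L$ and $P_j$ on $D_j$. This gives complete elements of $\mathcal G$ arbitrarily close to $X_0$ on $L$.
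\end{proof}

\section{Sets of uniform approximation}

We now derive Theorem \ref{th:sets}. Holes need a separate argument: the boundary of a hole may be a thin curve, on which harmonic approximation meets no obstruction.

\begin{proof}[Proof of Theorem \ref{th:sets}]
Suppose first that $E$ has long islands. Pick $o\in\Rcal\setminus E$. Then $E$ also has long islands in $\Rcal\setminus\{o\}$. Theorem \ref{th:rigid}, with $\omega=1$, gives a complete rigid immersion $X\colon\Rcal\setminus\{o\}\to\R^n$. If a conformal harmonic map $\Rcal\to\R^n$ stayed at bounded distance from $X$ on $E$, then $X$ would be a translate of it and would extend smoothly across $o$. This contradicts completeness.

Suppose next that $E$ is not Arakelian. If $E$ has a hole, call it $V_1$, pick $o_1\in V_1$, and put $J=\{1\}$ and $L=\varnothing$. Otherwise put $J=\N$, and choose a compact set $L$, distinct holes $V_j$ of $E\cup L$, and a divergent sequence of points $o_j\in V_j$. In both cases $bV_j\subset E\cup L$.

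Near $o_j$ let $\zeta$ be a constant multiple of $z-z(o_j)$, chosen so that the coordinate discs $\{|\zeta|\le5\}$ lie in the respective $V_j$ and form a locally finite family. Set
\[
A_j=\{1\le|\zeta|\le4\},\qquad C_j=\{|\zeta|=3\},\qquad V_j^*=V_j\setminus\{|\zeta|\le2\},
\]
and $\Rcal^*=\Rcal\setminus\{o_j:j\in J\}$. Let $\xi$ be a null vector of large norm. Consider harmonic maps $X$ on $\Rcal^*$ and $\wt X$ on $\Rcal$ such that
\begin{equation}\label{eq:annulus}
\|X-\re(\xi/\zeta)\|\le1\ \text{ on }A_j,\qquad \|\wt X-X\|\le j\ \text{ on }bV_j .
\end{equation}
We claim that there are constants $\eta_j,B_j>0$, independent of $X$ and $\wt X$, such that
\begin{equation}\label{eq:two}
\max_{C_j}\|\wt X'-X'\|\ge\eta_j,\qquad \|\wt X-X\|\le B_j\ \text{ on }V_j^*.
\end{equation}

For the first inequality, note that $\int_{C_j}\zeta\wt X'dz=0$. On the other hand, $\int_{C_j}\zeta X'dz$ differs from $-2\pi i\xi$ by a vector whose norm is bounded independently of $\xi$. So it has norm at least $1$ if $\xi$ is large enough.

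For the second, let $\chi$ be a smooth function on $\Rcal$ which vanishes on $\{|\zeta|\le3/2\}$ and equals $1$ outside $\{|\zeta|<2\}$. On $V_j$ the Laplacian of $\chi X-\wt X$ is supported in $\{3/2\le|\zeta|\le2\}$. It is bounded there in terms of $\xi$ and $\chi$ alone, by \eqref{eq:annulus} and interior estimates. Subtract its Green potential in a fixed smoothly bounded, relatively compact domain containing $\overline V_j$, and apply the maximum principle on $V_j$. This proves the claim.

Now apply Lemma \ref{le:flat} with $V=V_j^*$, $O=\{4<|\zeta|<5\}$, $C=C_j$, $\omega=B_j$ and $\eta=\eta_j$, and call the resulting data $D_j$ and $P_j$. The set $\bigcup_j(A_j\cup D_j)$ has no holes in $\Rcal^*$, so it is Carleman admissible there. Theorem \ref{th:CC}, with zero flux, gives a conformal minimal immersion $X\colon\Rcal^*\to\R^n$ within distance $1$ of $\re(\xi/\zeta)$ on $A_j$ and of $P_j$ on $D_j$, for every $j\in J$.

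Assume that $\wt X\colon\Rcal\to\R^n$ is conformal harmonic and $\|\wt X-X\|\le1$ on $E$. Since $L$ is a compact subset of $\Rcal^*$, there is $j\in J$ with $\|\wt X-X\|\le j$ on $E\cup L$. For this $j$ we have \eqref{eq:annulus}, and hence \eqref{eq:two}. By the choice of $P_j$, the second inequality in \eqref{eq:two} contradicts the first. So $X$ cannot be approximated uniformly on $E$.
\end{proof}

\section{Approximation of immersions of bounded type}

In this section we prove the implication (ii)$\Rightarrow$(i) of Theorem \ref{th:main} in all dimensions. We first recall the weighted form of Arakelian's theorem. Note that closed convex subsets of $\C$ satisfy the hypothesis of that theorem.

\begin{lemma}\label{le:weight}
Let $E\subset\C$ be closed and convex, and let $f,\mu$ be holomorphic near $E$, with $\mu$ zero-free on $E$. There is an entire function $\wt f$ with $|\wt f-f|\le|\mu|$ on $E$.
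\end{lemma}

\begin{proof}
Arakelian's theorem gives an entire function $h$ with $|h-\log\mu|\le1$ on $E$, and then an entire function $u$ with $|u-fe^{-h}|\le1/e$ on $E$. Take $\wt f=ue^h$.
\end{proof}

\begin{theorem}\label{th:suff}
Let $U\subsetneq\C$ be a convex domain, let $E\subset U$ be a nonempty closed convex subset of $\C$, and let $X\colon U\to\R^n$, $n\ge3$, be a conformal minimal immersion such that $X'$ has bounded type on $U$. For every $\epsilon>0$ there is a conformal minimal immersion $\wt X\colon\C\to\R^n$ with
\[
\|\wt X-X\|+\|\wt X'-X'\|<\epsilon\quad\text{on }E.
\]
\end{theorem}

\begin{proof}
Put $m=1+\|X'\|$. By (N2) there is a zero-free holomorphic function on $U$ whose product with $m$ is bounded. Divide it by a large multiple of $z-z_0$, where $z_0\notin U$. We get a zero-free holomorphic function $\lambda$ on $U$ with
\begin{equation}\label{eq:lambda}
m|\lambda|\le(1+|z|)^{-1}\quad\text{on }E.
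\end{equation}

The functions $X_k'^2+X_l'^2$, $k\ne l$, cannot all vanish identically, since $n\ge3$ and $X'\ne0$. After permuting the coordinates we may therefore write $X'=(X_1',X_2',\psi)$ and
\[
\alpha=X_1'+iX_2',\qquad \beta=X_1'-iX_2',\qquad H=\alpha\beta=-\psi\cdot\psi\not\equiv0.
\]
The zeros of $H$ in $E$ form a closed discrete subset of $\C$. Choose entire functions $p$ and $p_0$ whose divisors are the parts in $E$ of the divisors of $H$ and $\alpha$, respectively. Then $H/p$ and $\alpha/p_0$ are holomorphic and zero-free near $E$. Choose also an entire map $T\colon\C\to\C^{n-2}$ such that $(\psi-T)/p$ is holomorphic near $E$.

Fix $0<\delta<1/3$. Lemma \ref{le:weight} provides an entire map $q$ and an entire function $h$ such that, on $E$,
\[
\Big\|q-\frac{\psi-T}{p}\Big\|\le\delta\Big|\frac{\lambda^2H}{p}\Big|,\qquad
\Big|h-\log\frac{\alpha}{p_0}\Big|\le\delta|\lambda|^2 .
\]
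Define
\[
\wt\psi=T+pq,\qquad \wt\alpha=p_0e^h,\qquad \wt\beta=-\wt\psi\cdot\wt\psi/\wt\alpha .
\]
Near $E$ we have $\wt\psi=\psi+Hs$ and $\wt\alpha=\alpha e^\sigma$, where $s$ and $\sigma$ are holomorphic and satisfy $\|s\|,|\sigma|\le\delta|\lambda|^2$ on $E$. It follows that
\[
\wt\beta=\beta(1+\tau)e^{-\sigma},\qquad \tau=-2\psi\cdot s-H\,s\cdot s,
\]
near $E$. Since $|H|\le m^2$, \eqref{eq:lambda} gives $|\tau|\le3\delta m|\lambda|^2<1$ on $E$. All zeros of $\wt\alpha$ lie in $E$, so $\wt\beta$ is entire.

The entire map
\[
\Phi=\Big(\frac{\wt\alpha+\wt\beta}{2},\frac{\wt\alpha-\wt\beta}{2i},\wt\psi\Big)
\]
is null. It has no zeros. Indeed, a zero of $\Phi$ is a zero of $\wt\alpha$, hence a point of $E$ where $\alpha=H=0$. At this point $\psi=\wt\psi=0$, and $\beta=0$ because $\wt\beta=0$ and $1+\tau\ne0$. This contradicts $X'\ne0$.

The formulas above and \eqref{eq:lambda} give an absolute constant $c_0$ such that
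\[
\|\Phi-X'\|\le c_0\delta m^2|\lambda|^2\le c_0\delta(1+|z|)^{-2}\quad\text{on }E.
\]
Fix $z_1\in E$ and put $\wt X(z)=X(z_1)+\re\int_{z_1}^z\Phi\,dz$. The integral of $(1+|z|)^{-2}|dz|$ along any segment is at most $2$. Since $E$ is convex, we get $\|\wt X-X\|\le2c_0\delta$ on $E$. It suffices to take $\delta$ small.
\end{proof}

\section{Necessity of bounded type}

Here we complete the proof of Theorem \ref{th:main}. Let $U\subset\C$ be a domain and let $X\colon U\to\R^3$ be a conformal minimal immersion. After a rotation we may assume that $w=(X_1'-iX_2')/2\not\equiv0$. With the Gauss map $g=X_3'/(2w)$, the Weierstrass representation reads
\[
X'=w\,\Gamma,\qquad \Gamma=\big(1-g^2,\ i(1+g^2),\ 2g\big).
\]
We need two lemmas. The first is algebraic.

\begin{lemma}\label{le:two}
If \eqref{eq:basic} has two distinct bounded holomorphic solutions $y,\hat y\colon U\to\C^3$, neither of them identically zero, then $g\in\Ncal(U)$.
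\end{lemma}

\begin{proof}
We first find a bounded holomorphic map $v\not\equiv0$ with $X'\cdot v=0$. If $y\cdot y\equiv0$, take $v=y$, and argue likewise for $\hat y$. Otherwise take
\[
v=(\hat y\cdot\hat y)\,y-(y\cdot y)\,\hat y .
\]
Then $X'\cdot v=0$ by \eqref{eq:basic}. Also $v\not\equiv0$, because $a\mapsto a/(a\cdot a)$ is an involution of the set of non-null vectors and $y\ne\hat y$.

The equation $\Gamma\cdot v=0$ has the form $ag^2+bg+c=0$, where
\[
a=iv_2-v_1,\qquad b=2v_3,\qquad c=v_1+iv_2
\]
are bounded and not all identically zero. If $a\not\equiv0$, then $ag$ solves the monic equation $t^2+bt+ac=0$. So $ag$ is bounded and $g=(ag)/a\in\Ncal(U)$. If $a\equiv0$, then $b\not\equiv0$ and $g=-c/b\in\Ncal(U)$.
\end{proof}

The second lemma is of Picard type. It handles approximants which have the same Gauss map as $X$.

\begin{lemma}\label{le:picard}
Let $U\subsetneq\C$ be a domain and let $\kappa\colon U\to\C\setminus\{-1\}$ be holomorphic. Assume that some bounded holomorphic function $s\not\equiv0$ on $U$ vanishes at every zero of $\kappa$. Then $\kappa\in\Ncal(W)$ for every simply connected domain $W\subset U$ with $\dist(W,bU)>0$.
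\end{lemma}

\begin{proof}
We may assume that $\kappa$ is nonconstant and $|s|\le1$. Let $\varrho(\zeta)|d\zeta|$ be the complete metric of curvature $-1$ on $\C\setminus\{0,-1\}$. Away from the zeros of $\kappa$, put
\[
\sigma=\varrho(\kappa)\,|\kappa'|,\qquad \tau=|s|\,\sigma .
\]
Near $\zeta=0$ we have $\varrho(\zeta)\le1/(|\zeta|\log(1/|\zeta|))$, by comparison with the punctured unit disc. Moreover $s\kappa'/\kappa$ is holomorphic on $U$. Hence $\tau$ extends continuously, by the value $0$, to the zeros of $\kappa$.

The zero set of $\tau$ is discrete, and outside it
\[
\Delta\log\tau=\sigma^2\ge\tau^2 .
\]
Thus $\log\tau$ is subharmonic on $U$, and its Riesz measure dominates $\sigma^2dA/2\pi$. Let $d=\dist(W,bU)$. The Ahlfors--Schwarz lemma, applied in discs of radius $d$, gives $\tau\le2/d$ on $W$.

Let $G$ be the Green function of $W$ and pick $a\in W$ with $\tau(a)>0$. Since $\log\tau$ is bounded above on $W$, the Riesz decomposition theorem yields
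\[
\int_W G(\cdot,a)\,\sigma^2\,dA<\infty .
\]
Finally, $(1+|\zeta|^2)\varrho(\zeta)$ tends to infinity at the three punctures, so it has a positive lower bound. Therefore $|\kappa'|/(1+|\kappa|^2)$ is at most a constant times $\sigma$, and (N3) applies.
\end{proof}

The necessary condition can now be proved on any domain.

\begin{theorem}\label{th:nec}
Let $U\subsetneq\C$ be a domain, and let the conformal minimal immersion $X\colon U\to\R^3$ be a uniform limit on $U$ of conformal minimal immersions $X_k\colon\C\to\R^3$. If $X$ does not extend to a conformal minimal immersion of $\C$, then $X'$ has bounded type on every simply connected domain $W\subset U$ with $d=\dist(W,bU)>0$.
\end{theorem}

\begin{proof}
Let $U_1$ be the open $d/2$-neighbourhood of $W$. By the gradient estimate for harmonic functions, the maps $y_k=X_k'-X'$ are bounded on $U_1$ for large $k$ and tend to $0$ uniformly there. None of them vanishes identically, for otherwise a translate of $X_k$ would extend $X$. So \eqref{eq:basic} has infinitely many nonzero bounded solutions on $U_1$, and $g\in\Ncal(U_1)$ by Lemma \ref{le:two}. Fix one of these solutions, $y=y_k$.

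If $X'\cdot y\not\equiv0$, then \eqref{eq:basic} gives
\[
w=-\frac{y\cdot y}{2\,\Gamma\cdot y}\in\Ncal(U_1),
\]
so $X'=w\Gamma$ has bounded type on $U_1$.

If $X'\cdot y\equiv0$, then also $y\cdot y\equiv0$. A totally isotropic subspace of $\C^3$ has dimension at most one, and $X'$ has no zeros. Hence $y=\kappa X'$ for a holomorphic function $\kappa\not\equiv0$ on $U_1$. Since $X_k'=(1+\kappa)X'$ has no zeros, $\kappa$ omits the value $-1$. Apply Lemma \ref{le:picard} on $U_1$, taking for $s$ a component of $y$ that does not vanish identically. We get $\kappa\in\Ncal(W)$, so $X'=y/\kappa$ has bounded type on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Assume (ii). If $X$ extends, there is nothing to prove. Otherwise apply Theorem \ref{th:suff} with $U=\Omega_{c/2}$ and $E=\overline{\Omega_c}$.

Assume (i), and suppose that $X$ does not extend. By the identity theorem, no restriction $X|_{\Omega_{c/2}}$ extends either. Apply Theorem \ref{th:nec} with $U=\Omega_{c/2}$ and $W=\Omega_c$.
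\end{proof}

\section{Results for directed holomorphic curves}

Let $\Sgot\subset\C^n$, $n\ge3$, be an irreducible closed conical subvariety which lies in no hyperplane, and such that $\Sgot_*=\Sgot\setminus\{0\}$ is smooth and Oka. A holomorphic map $F$ is an \emph{$\Sgot$-immersion} if $F'=dF/dz$ takes its values in $\Sgot_*$. Null curves are the main example. By \cite[Theorem 3.2]{CC}, an $\Sgot$-immersion on a Carleman admissible set can be approximated, within any positive continuous error function, by $\Sgot$-immersions of $\Rcal$.

\begin{theorem}
If $\Sgot\ne\C^n$, then Theorem \ref{th:sets} holds with $\Sgot$-immersions into $\C^n$ in place of conformal minimal immersions.
\end{theorem}

\begin{proof}
We first show that the tangent spaces $T_\xi\Sgot$, $\xi\in\Sgot_*$, have no common vector $v\ne0$. Otherwise the constant vector field $v$ is tangent to $\Sgot_*$, so $\Sgot+\C v=\Sgot$. Then $v\in\Sgot_*$, and translation by $v$ shows that $\Sgot$ is smooth at $0$. A cone which is smooth at its vertex is a linear subspace, contrary to the hypotheses. So there are $\xi_1,\dots,\xi_n\in\Sgot_*$ with $\bigcap_kT_{\xi_k}\Sgot=\{0\}$.

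Repeat the proof of Lemma \ref{le:flat} for $\Sgot$-immersions $F_t,\wt F_t$, with $P_t=tz\xi_k$ on $\Delta_k$. At a point of $\mathring\Delta_k$, the vectors $F_t'/t$ and $\wt F_t'/t$ lie in $\Sgot_*$ and tend to $\xi_k$, while $t$ times their difference tends to $y$. As $\Sgot$ is smooth at $\xi_k$, the map $y$ takes its values in $T_{\xi_k}\Sgot$ on $\mathring\Delta_k$, hence on $V$. Therefore $y=0$, and the lemma holds for $\Sgot$-immersions.

The proof of Theorem \ref{th:sets} now goes through with \cite[Theorem 3.2]{CC} in place of Theorem \ref{th:CC}, after two changes. On $A_j$ we prescribe $\xi/\zeta$ with $\xi\in\Sgot_*$ large. In the case of long islands we replace completeness as follows. Besides the data $P_j$ on $D_j$, we prescribe $\Sgot$-immersions whose norms tend to infinity on a sequence of disjoint discs converging to $o$. The resulting rigid map is unbounded near $o$, so it does not extend across $o$.
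\end{proof}

\section{Examples and applications}

Our first application describes the piecewise smooth sets of uniform approximation.

\begin{corollary}\label{co:regular}
Let $S=K\cup M\ne\Rcal$ be a piecewise smooth closed subset of an open Riemann surface, and let $n\ge3$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every conformal minimal immersion from a neighbourhood of $S$ to $\R^n$ is a uniform limit on $S$ of conformal minimal immersions $\Rcal\to\R^n$.
\item Such approximation is possible within any positive continuous error function on $S$.
\item $S$ is Carleman admissible.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). If (i) holds, then $S$ is Arakelian and has no long islands by Theorem \ref{th:sets}. So the components of $K$ are compact, which gives (iii).

If (iii) holds, then $K$ has no holes, and hence $H_1(K;\Z)\to H_1(\Rcal;\Z)$ is injective. Since the group $\R^n$ is divisible, the flux of an immersion on $K$ extends to $H_1(\Rcal;\Z)$. Now Theorem \ref{th:CC} gives (ii).
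\end{proof}

Next we find the critical rate of growth on a sector. The case $\rho=1$ includes example \eqref{eq:example}.

\begin{corollary}\label{co:sector}
Let $\rho\ge1$ and $\Omega=\{z\ne0:|\arg z|<\pi/(2\rho)\}$.
\begin{enumerate}[\rm(i)]
\item Let $X\colon\Omega\to\R^n$, $n\ge3$, be a conformal minimal immersion with $\|X(z)\|=O(\exp|z|^\lambda)$ on $\Omega$ for some $0<\lambda<\rho$. Then on every $\Omega_c$, $X$ is a uniform limit of conformal minimal immersions $\C\to\R^n$.
\item The conformal minimal immersion
\[
X(z)=\re\int_0^z(\cos\zeta^\rho,\sin\zeta^\rho,i)\,\frac{d\zeta}{\zeta+1}
\]
satisfies $\|X(z)\|=O(\exp|z|^\rho)$ on $\Omega$. For every conformal harmonic map $\wt X\colon\C\to\R^3$, the difference $\wt X-X$ is unbounded on every $\Omega_c$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) On $\Omega$ we have $\re z^\lambda\ge\cos(\lambda\pi/(2\rho))|z|^\lambda$. By the gradient estimate, both $e^{-Az^\lambda}$ and $X'e^{-Az^\lambda}$ are bounded on $\Omega_c$ when $A>0$ is large. So $X'$ has bounded type on $\Omega_c$, and Theorem \ref{th:main} applies.

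(ii) The growth bound follows by integrating along rays. We have $\Omega_{2c}=a+\Omega$ for some $a>0$, and $z\mapsto(z-a)^\rho$ maps this domain onto the right half-plane. The Gauss map $g=i\exp(iz^\rho)$ equals $i$ at the points $(2\pi k)^{1/\rho}$, $k\in\N$. For large $k$ their images are positive numbers asymptotic to $2\pi k$, and these violate the Blaschke condition. So $g\notin\Ncal(\Omega_{2c})$ by (N1).

By Lemma \ref{le:two}, equation \eqref{eq:basic} has at most one nonzero bounded solution on $\Omega_{2c}$. One such solution is $(0,0,-2i/(z+1))$. If $\wt X-X$ were bounded on $\Omega_c$, then $\wt X'-X'$ would be bounded on $\Omega_{2c}$, so it would be either zero or this solution. Then the entire function $\wt X_3'$ would equal $\pm i/(z+1)$ on $\Omega_{2c}$, which is impossible.
\end{proof}

Finally, even a flat surface may fail to be approximable by immersions.

\begin{example}
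Let $\Omega$ be the right half-plane, and let $X\colon\Omega\to\R^3$ satisfy
\[
X'=e^{z^2}(z+1)^{-1}(1,i,0).
\]
Arakelian's theorem, applied to a primitive of $e^{z^2}/(z+1)$, shows that $X$ is a uniform limit on $\Omega$ of conformal harmonic maps $\C\to\R^2\times\{0\}$.

On the other hand, $X$ does not extend to $\C$. Nor does $e^{z^2}$ have bounded type on any $\Omega_c$, since it equals $1$ at the points $\sqrt{2\pi k}\,e^{i\pi/4}$, which violate the Blaschke condition. By Theorem \ref{th:nec}, every conformal harmonic map $\C\to\R^3$ that is sufficiently close to $X$ on $\Omega$ has a branch point.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFeL} A.~Alarc\'on, I.~Fern\'andez and F.~J.~L\'opez, Harmonic mappings and conformal minimal immersions of Riemann surfaces into $\R^N$, arXiv:1007.3124.

\bibitem{AF} A.~Alarc\'on and F.~Forstneri\v c, Null curves and directed immersions of open Riemann surfaces, \emph{Invent. Math.} 196 (2014), 733--771.

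\bibitem{AFL} A.~Alarc\'on, F.~Forstneri\v c and F.~J.~L\'opez, \emph{Minimal Surfaces from a Complex Analytic Viewpoint}, Springer, 2021.

\bibitem{AL} A.~Alarc\'on and F.~J.~L\'opez, Minimal surfaces in $\R^3$ properly projecting into $\R^2$, \emph{J. Differential Geom.} 90 (2012), 351--381.

\bibitem{AL26} A.~Alarc\'on and F.~J.~L\'opez, Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation, arXiv:2610.08163.

\bibitem{Ar} N.~U.~Arakelian, Uniform approximation on closed sets by entire functions, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 1187--1206.

\bibitem{CC} I.~Castro-Infantes and B.~Chenoweth, Carleman approximation by conformal minimal immersions and directed holomorphic curves, \emph{J. Math. Anal. Appl.} 484 (2020), 123756. Numbering follows the 2019 arXiv version.

\bibitem{Fo} F.~Forstneri\v c, Mergelyan's and Arakelian's theorems for manifold-valued maps, \emph{Mosc. Math. J.} 19 (2019), 465--484.

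\bibitem{Gai} D.~Gaier, \emph{Lectures on Complex Approximation}, Birkh\"auser, 1987.

\bibitem{Gau} P.~M.~Gauthier, Tangential approximation by entire functions and functions holomorphic in a disc, \emph{Izv. Akad. Nauk Armjan. SSR Ser. Mat.} 4 (1969), 319--326.

\bibitem{GN} R.~C.~Gunning and R.~Narasimhan, Immersion of open Riemann surfaces, \emph{Math. Ann.} 174 (1967), 103--108.

\bibitem{Ne} A.~A.~Nersesjan, Carleman sets, \emph{Izv. Akad. Nauk Armjan. SSR Ser. Mat.} 6 (1971), 465--471.

\bibitem{Nev} R.~Nevanlinna, \emph{Analytic Functions}, Springer, 1970.

\bibitem{Sa} S.~Sano, Approximation and interpolation theorems for maximal surfaces with singularities, arXiv:2606.29288.

\bibitem{Sc} S.~Scheinberg, Uniform approximation by functions analytic on a Riemann surface, \emph{Ann. of Math.} 108 (1978), 257--298.

\end{thebibliography}

\end{document}
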